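\documentclass[aps,prc,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Deeply Virtual Compton Scattering on nucleons and nuclei in
generalized vector meson dominance models:
non-diagonal transitions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We sum the non-diagonal transitions of the generalized vector meson dominance
(GVMD) model to all orders in the amplitude of Deeply Virtual Compton Scattering
(DVCS). For every model whose transitions are local in mass, we show that a power
law for the inclusive cross section fixes the forward DVCS amplitude on the nucleon
at large $Q^2$, and we find the sharp form of the locality condition.
On nuclei, the coupled-channel Glauber series reduces in the scaling limit, at any
coherence length, to an explicit formula containing one distribution over cross sections.
We also solve the standard nearest-neighbor model at small $x_B$ for all $Q^2$.
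Contrary to earlier conclusions, its nuclear shadowing does not scale: it falls as
$\ln Q^2/Q^2$ in inclusive scattering and as $1/\ln Q^2$ in DVCS.
We construct models that have exactly the same nucleon amplitudes and
leading-twist shadowing with any prescribed distribution over cross sections.

\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Deeply Virtual Compton Scattering (DVCS), $\gamma^{\ast}T \to \gamma T$, is the
simplest of the hard exclusive reactions that give access to generalized parton
distributions~\cite{Collins,Diehl}. With nuclear targets it belongs to the program of
the Electron-Ion Collider. At small Bjorken $x_B$ the photon interacts coherently
with several nucleons, and the amplitude is shadowed. To describe this regime, one has
to follow the hadronic components of the photon through the nucleus while their mass
changes from one collision to the next.

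Goeke, Guzey and Siddikov~\cite{GGS08} treated DVCS in the generalized vector meson
dominance (GVMD) model of Refs.~\cite{Fraas,Ditsas,Shaw93}, in which an infinite tower
of mesons is coupled by transitions between nearest neighbors. They obtained a good
description of the HERA proton data. For heavy nuclei they regarded the full
multiple scattering series as intractable and kept the non-diagonal transitions only
in the first and last collisions. They found shadowing similar to that of the
leading-twist theory. This was in line with the earlier conclusion that non-diagonal
transitions make shadowing scale with $Q^2$~\cite{Shaw89,Shaw93,FGS98,Pautz}.
The most detailed argument for that conclusion~\cite{FGS98} was supported by a
numerical diagonalization with ten mesons.

Nuclear DVCS has since been studied in other approaches. In the leading-twist
theory~\cite{GGS09,GS10,FGS12}, double scattering is fixed by diffraction on the nucleon,
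and the higher terms are modeled by assuming that the diffractive state rescatters with
a fixed or fluctuating cross section and keeps its mass. In the dipole
model~\cite{Machado,KSS,Cepila}, a finite coherence length is included through a Green
function, which Ref.~\cite{KSS} evaluates analytically for frozen dipoles and for a
quadratic dipole cross section. Nuclear-enhanced power corrections were resummed in
Ref.~\cite{Terry}. To our knowledge, the coupled-channel problem left open in
Ref.~\cite{GGS08} has not been solved.

In this paper, we solve it in the scaling limit for a whole class of GVMD models,
those in which one collision changes the mass only slightly.
The matrix elements are otherwise arbitrary.
If the inclusive cross section falls as $Q^{-2p}$, the ratio $R$ of the DVCS and deep
inelastic scattering (DIS) amplitudes on the nucleon tends to $1/(1-p)$ for $p<1$ and
grows as $\ln Q^2$ for $p=1$.
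The nuclear amplitudes are given by Eq.~(\ref{eq:main}), which includes all
non-diagonal transitions and holds at any coherence length.

For the model of Ref.~\cite{GGS08}, we also find the exact small-$x_B$ nuclear
amplitude at every $Q^2$, and we show that its shadowing disappears at large $Q^2$.
We then extend this model so that shadowing scales, while all of its proton
amplitudes, and hence its agreement with the HERA data, are unchanged.

The starting point is the mass dispersion representation~\cite{Gribov}.
We measure masses in units of $m_{\rho}$ and denote the virtualities of the incoming and
outgoing transverse photons by $q=Q^2$ and $q^{\prime}$. The hadronic component of the
photon and the forward amplitude on the nucleon are
\begin{equation}
\psi_q=\frac{1}{M^2+q}\,g \,, \qquad
{\cal A}=i(1-i\eta)\frac{e^2}{f_{\rho}^2}\,S(q,q^{\prime}) \,, \qquad
S(q,q^{\prime})=\langle \psi_{q^{\prime}}|\Sigma|\psi_q\rangle \,.
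\label{eq:def}
\end{equation}
Here $M$ is the mass operator, $g$ collects the photon-hadron couplings, $\Sigma$ is the
matrix of hadron-nucleon cross sections, and $\eta$ is the ratio of real to imaginary
parts. We write $q^{\prime}=\omega q$, with $\omega=1$ for DIS and $\omega=0$ for DVCS.
The energy enters through $\Sigma$. All limits $q\to\infty$ are taken at fixed $\Sigma$
and $x_B$, so that they count powers of $Q^2$ and leave aside the Regge growth of $\Sigma$.

In Sect.~\ref{sec:nucleon}, we treat the nucleon and derive the scaling limit of an
arbitrary product of scatterings. In Sect.~\ref{sec:nucleus}, we apply it to nuclei,
solve the nearest-neighbor model and construct its extension.
Section~\ref{sec:conclusions} discusses the results and their limitations.

\section{DVCS on the nucleon}
\label{sec:nucleon}

We begin with the nearest-neighbor model, for which the sums can be done explicitly,
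and then turn to a general matrix $\Sigma$.

\subsection{DVCS amplitude in the nearest-neighbor model}

The model of Ref.~\cite{GGS08} has one meson for each $n=0,1,\dots$, with
\begin{equation}
M_n^2=2n+1 \,, \quad g_n=M_n \,, \quad \Sigma_{n,n}=\sigma_{\rho} \,, \quad
\Sigma_{n,n+1}=\Sigma_{n+1,n}=-\sigma_{\rho}\frac{n+\gamma}{M_nM_{n+1}} \,,
\label{eq:model}
\end{equation}
where $\gamma=1/2-\delta$ and $\delta=0.2$. Our formulas hold for $0<\delta<1/2$.
Completing the squares, one finds
\begin{equation}
\langle\psi|\Sigma|\psi\rangle=\sigma_{\rho}\sum_n(n+\gamma)
\left|\frac{\psi_n}{M_n}-\frac{\psi_{n+1}}{M_{n+1}}\right|^2+\sum_nV_n|\psi_n|^2 \,,
\label{eq:form}
\end{equation}
with $V_0=(1/2+\delta)\sigma_{\rho}$ and $V_n=(1+2\delta)\sigma_{\rho}/M_n^2$ for $n\ge1$.
Thus $\Sigma\ge V>0$. The substitution $\psi_n\to(-1)^n\psi_n$ turns $\Sigma$ into
$2\sigma_{\rho}-\Sigma$, so the spectrum lies in $[0,2\sigma_{\rho}]$ and neither end
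point is an eigenvalue.

The state produced in the first collision is $\chi_q=\Sigma\psi_q$. Writing
$\chi_{q,n}=\sigma_{\rho}\,y_n(q)/M_n$ and $w_n=2n+1+q$, we obtain
\begin{equation}
y_0=\frac{1}{1+q}-\frac{\gamma}{3+q} \,, \qquad
y_n=\frac{1+\delta}{w_n+2}+\frac{\delta}{w_n-2}+\frac{4q}{w_n(w_n^2-4)} \quad (n\ge1) \,.
\label{eq:chi}
\end{equation}
All $y_n$ are positive. Since $S(q,q^{\prime})=\sigma_{\rho}\sum_n y_n(q^{\prime})/w_n$,
partial fractions give the amplitudes in terms of the digamma function $\Psi$,
\begin{eqnarray}
\frac{S(q,q)}{\sigma_{\rho}}&=&\frac{1/2+\delta}{1+q}+\frac12
-\frac{q}{4}\,\Psi^{\prime}\Big(\frac{q+1}{2}\Big) \,, \nonumber\\
\frac{S(q,0)}{\sigma_{\rho}}&=&\frac{1/2+\delta}{1+q}
+\frac12\left(\frac{1+\delta}{q-2}+\frac{\delta}{q+2}\right)
\left[\Psi\Big(\frac{q+1}{2}\Big)-\Psi\Big(\frac32\Big)\right] \,.
\label{eq:closed}
\end{eqnarray}
Both equal $1+\delta$ at $q=0$, as in Ref.~\cite{GGS08}. At large $q$, one has
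$S(q,q)\simeq(1/2+\delta)\sigma_{\rho}/q$, and the skewing factor is
\begin{equation}
R\equiv\frac{S(q,0)}{S(q,q)}=\ln(2q)+\gamma_E-1+O\Big(\frac{\ln q}{q}\Big) \,,
\label{eq:Rnn}
\end{equation}
where $\gamma_E$ is Euler's constant.

\subsection{Scaling limit of models local in mass}
\label{sec:local}

Now let $M\ge m_0>0$ have any spectrum, discrete or continuous and with any degeneracy,
and let $\Sigma$ be any bounded non-negative operator. Fix $0<p\le1$.
We call the model {\it local} if the mass axis can be divided into cells $[m_j,m_{j+1})$,
with $m_j\to\infty$, $s_j=m_j^2$ and spectral projectors $E_j$, such that
\begin{equation}
E_i\Sigma E_j=0 \ \ {\rm for}\ |i-j|>1 \,, \quad
m_{j+1}-m_j=o(m_j^{1-p}) \,, \quad
\|E_jg\|^2\le Cs_j(s_{j+1}-s_j) \,.
\label{eq:local}
\end{equation}
Here and below, $C$ denotes constants independent of $j$ and $q$.
The last condition says that the ratio of hadron to muon pair production in $e^+e^-$
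annihilation, averaged over a cell, is bounded.
For $p=1$, the first two say that the change of mass in one collision tends to zero at
large mass. Every bounded non-negative band matrix on the tower $M_n^2=2n+1$ has this
property, because $M_{n+1}-M_n\simeq1/M_n$. For $p<1$, any bounded change of mass is allowed.
Amplitudes are defined by cutting the photon states off at a cell $N$ and letting $N\to\infty$.

We assume that the inclusive cross section obeys
\begin{equation}
S(q,q)=[c+o(1)]\,q^{-p} \,, \qquad c>0 \,,
\label{eq:scaling}
\end{equation}
so that $p=1$ is Bjorken scaling. Let $\mu_q(d\sigma)$ be the distribution of the
eigenvalues of $\Sigma$ in the normalized state $\Sigma^{1/2}\psi_q$. It is the usual
distribution over cross sections~\cite{GoodWalker,FGS98}, weighted by $\sigma$.
For nuclei, but not for the nucleon, we also assume that $\mu_q$ has a limit $\mu$:
\begin{equation}
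\frac{\langle\psi_q|\Sigma^{k+1}|\psi_q\rangle}{S(q,q)} \ \longrightarrow\
\mu_k=\int\sigma^k\mu(d\sigma) \,, \qquad k=1,2,\dots \,.
\label{eq:moments}
\end{equation}
We set $\mu_0=1$. We shall see that Eq.~(\ref{eq:moments}) is necessary for nuclear
ratios to have a limit at all.

A sequence of $k+1$ collisions separated by free propagation is described by
\begin{equation}
T_k(q,q^{\prime})=\langle\psi_{q^{\prime}}|\,\Sigma\,e^{-i\lambda_kM^2/q}\,\Sigma\cdots
\Sigma\,e^{-i\lambda_1M^2/q}\,\Sigma\,|\psi_q\rangle \,,
\label{eq:Tk}
\end{equation}
with real $\lambda_i$ and $T_0=S$. Put $\lambda=\sum_i\lambda_i$ and
$\Lambda=\sum_i|\lambda_i|$. One cannot simply commute the factors in
Eq.~(\ref{eq:Tk}), since $\psi_q$ is in general not normalizable and $T_k$ is a small
remainder of large cancellations. We find its limit in four steps.

{\it Step 1: the square root of $\Sigma$ is local.}
Let $X=\Sigma^{1/2}$, let $K_j$ be the closure of the range of $X(E_0+\dots+E_j)$, and let
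$P_j$ project on the orthogonal complement of $K_{j-1}$ in $K_j$, with $K_{-1}=0$.
The range of $XE_j$ lies in $K_j$. It is orthogonal to $K_{j-2}$, because
$E_iX^2E_j=0$ for $i\le j-2$. Hence,
\begin{equation}
P_iXE_j=0 \quad {\rm and} \quad E_jXP_i=0 \qquad {\rm unless}\ \ i=j-1\ \ {\rm or}\ \ i=j \,.
\label{eq:bidiag}
\end{equation}
We label the components $(\cdot)_j$ of a vector by $E_j$ after an even number of
factors $X$, and by $P_j$ after an odd number. Each $X$ then changes $j$ by at most one.
Moreover, $\|E_N\psi_q\|^2\le C(s_{N+1}-s_N)/s_N\to0$, so the cutoff leaves no boundary
term and $S(q,q)=\sum_j\|(X\psi_q)_j\|^2$.

The product in Eq.~(\ref{eq:Tk}) contains $2(k+1)$ factors $X$. Splitting it in the middle,
we write $T_k=\sum_j\langle(Z^{\prime}\psi_{q^{\prime}})_j|(Z\psi_q)_j\rangle$, where each
of $Z$ and $Z^{\prime}$ consists of $k+1$ factors $X$ and some of the phase operators.
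The cancellations now take place inside the individual components, which are finite sums.

{\it Step 2: freezing the mass.}
The component $(Z\psi_{q^{\prime}})_j$ involves only cells $i$ with $|i-j|\le k+1$.
Their total width in $M^2$ is $D_j=s_{j+k+2}-s_{j-k-1}$, with $s_i=s_0$ for $i<0$.
The part of $g$ in these cells has norm at most $C(s_jD_j)^{1/2}$.
We replace $M^2$ by $s_j$ in one factor after another. The $i$th phase changes by at most
$|\lambda_i|D_j/q$, and the photon propagator by at most $CD_j/[s_j(s_j+q^{\prime})]$.
Therefore, for $0\le q^{\prime}\le q$,
\begin{equation}
\left\|(Z\psi_{q^{\prime}})_j-\frac{F_j\,a_j}{s_j+q^{\prime}}\right\|
\le C\Big(1+\Lambda\frac{s_j}{q}\Big)\frac{\epsilon_j}{s_j+q^{\prime}} \,, \qquad
a_j=(X^{k+1}g)_j \,, \quad \epsilon_j^2=\frac{D_j^3}{s_j} \,,
\label{eq:freeze}
\end{equation}
where $F_j$ is the product of the phases in $Z$ at $M^2=s_j$. The same bound holds for
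$Z^{\prime}$, with the same $a_j$ and with phases $F_j^{\prime}$ that satisfy
$F_j^{\prime\ast}F_j=e^{-i\lambda s_j/q}$.
Equation~(\ref{eq:local}) gives $D_j=o(s_j^{1-p/2})$, so that
$\epsilon_j^2=o(s_j^{1-p})D_j$. Since $\sum_{s_j\le s}D_j=O(s)$,
\begin{equation}
\sum_{s_j\le s}\epsilon_j^2=o(s^{2-p}) \,.
\label{eq:eps}
\end{equation}

{\it Step 3: the mass spectrum.}
Take $\Lambda=0$ and $q^{\prime}=q$ in Eq.~(\ref{eq:freeze}). The triangle inequality and
partial integration of Eq.~(\ref{eq:eps}) give
\begin{equation}
\left|\,\|X^{k+1}\psi_q\|-\Big(\sum_j\frac{\|a_j\|^2}{(s_j+q)^2}\Big)^{1/2}\right|
\le C\Big(\sum_j\frac{\epsilon_j^2}{(s_j+q)^2}\Big)^{1/2}=o(q^{-p/2}) \,.
\label{eq:triangle}
\end{equation}
Hence, the non-decreasing function $\alpha(s)=\sum_{s_j\le s}\|a_j\|^2$ obeys
$\int d\alpha(s)/(s+q)^2=[c\mu_k+o(1)]q^{-p}$.
Karamata's Tauberian theorem for Stieltjes transforms (Theorem~1.7.4 of Ref.~\cite{BGT})
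states that, for non-decreasing $\alpha$ and $c\mu_k>0$, this is equivalent to
\begin{equation}
\alpha(s)=\frac{c\mu_k+o(1)}{\Gamma(3-p)\Gamma(p)}\,s^{2-p} \,.
\label{eq:alpha}
\end{equation}
For $\mu_k=0$, Eq.~(\ref{eq:alpha}) follows directly from
$\alpha(q)\le4q^2\int d\alpha(s)/(s+q)^2$.

{\it Step 4: the sum over cells.}
Define
\begin{equation}
r_1=1 \,, \qquad r_0=\frac{1}{1-p} \ \ (p<1) \,, \qquad r_0=\ln q \ \ (p=1) \,,
\label{eq:r}
\end{equation}
and fix $L\ge1$. By Eq.~(\ref{eq:freeze}), the cells with $s_j\le Lq$ contribute to $T_k$
\begin{equation}
\int_{s\le Lq}\frac{e^{-i\lambda s/q}\,d\alpha(s)}{(s+q)(s+\omega q)}
+O\left((1+\Lambda L)^2\sum_j
\frac{\epsilon_j\|a_j\|+\epsilon_j^2}{(s_j+q)(s_j+\omega q)}\right) .
\label{eq:body}
\end{equation}
By Eqs.~(\ref{eq:eps}) and (\ref{eq:alpha}) and the Schwarz inequality, the numerators in
the second term add up to $o(s^{2-p})$ for $s_j\le s$. Partial integration shows that this
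term is $o(r_{\omega}q^{-p})$.

For the remaining cells, we use that $(Z\psi)_j$ depends only on the components
$(X\psi)_i$ with $|i-j|\le k$, and that the phases are unitary.
Equations~(\ref{eq:freeze}) and (\ref{eq:alpha}) for $k=0$ then bound their contribution,
at large $q$, by
\begin{equation}
C\sum_{s_i>Lq/2}\frac{\|(Xg)_i\|^2+\epsilon_i^2}{s_i^2}\le C(Lq)^{-p} \,,
\label{eq:tail}
\end{equation}
with $C$ independent of $L$ and of the $\lambda_i$.

It remains to insert Eq.~(\ref{eq:alpha}) in the first term of Eq.~(\ref{eq:body}), again by
partial integration, and to let first $q\to\infty$ and then $L\to\infty$.
In the case $p=1$, $\omega=0$, the integral is logarithmic, and dropping the phase
changes it only by $O(1/q)$. With $y=s/q$, we arrive at
\begin{equation}
T_k(q,\omega q)=c\,r_{\omega}\,q^{-p}
\left[\mu_k\int_0^{\infty}e^{-i\lambda y}\,\pi_{\omega}(dy)+o(1)\right] ,
\label{eq:master}
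\end{equation}
where the probability distributions $\pi_{\omega}$ are
\begin{equation}
\pi_1(dy)=\frac{y^{1-p}\,dy}{B(2-p,p)\,(1+y)^2} \,, \qquad
\pi_0(dy)=\frac{y^{-p}\,dy}{B(1-p,p)\,(1+y)} \quad (p<1) \,.
\label{eq:pi}
\end{equation}
Here $B$ is the beta function, and we used $B(1-p,p)/B(2-p,p)=1/(1-p)$.
For $p=1$, $\pi_0$ is concentrated at $y=0$.
The same estimates with $L=1$ give $|T_k|\le C(1+\Lambda)^2r_{\omega}q^{-p}$ for all
$\lambda_i$ and large $q$.

\subsection{Skewing factor}

The case $k=0$ of Eq.~(\ref{eq:master}) needs only Eqs.~(\ref{eq:local}) and
(\ref{eq:scaling}). It shows that, in every local model,
\begin{equation}
R\to\frac{1}{1-p} \quad (p<1) \,, \qquad\qquad \frac{R}{\ln q}\to1 \quad (p=1) \,.
\label{eq:R}
\end{equation}
The logarithm is familiar from the aligned jet model~\cite{FFS}, where $\Sigma$ is
diagonal. Equation~(\ref{eq:R}) shows that no local transitions can alter its coefficient.
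In Ref.~\cite{GGS08}, the calculated $R$ exceeded the measured one above 5 GeV$^2$.
The growth responsible for this cannot be removed by retuning the matrix or by adding
finitely many more diagonals, as long as Bjorken scaling is kept.

The condition on the cell widths in Eq.~(\ref{eq:local}) is sharp. To see this, keep the
tower and couplings of Eq.~(\ref{eq:model}), let $\ell_n=\lceil M_n^{2-p}\rceil$, and define
\begin{equation}
\langle\psi|\Sigma|\psi\rangle=\sigma_0\sum_n
\Big|\psi_n-\frac{M_n}{M_{n+\ell_n}}\,\psi_{n+\ell_n}\Big|^2 \,.
\label{eq:sharp}
\end{equation}
The map $n\to n+\ell_n$ is strictly increasing, so $0\le\Sigma\le4\sigma_0$.
Cells starting at $n_{j+1}=n_j+\ell_{n_j}$ satisfy Eq.~(\ref{eq:local}) with
$o(m_j^{1-p})$ replaced by $O(m_j^{1-p})$. For $\psi=\psi_q$, the difference in
Eq.~(\ref{eq:sharp}) equals $2\ell_nM_n/[w_n(w_n+2\ell_n)]$. The sum is dominated by
$M_n^2\sim q$, and
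\begin{equation}
S(q,\omega q)\simeq\frac{2\sigma_0}{q^p}\int_0^{\infty}
\frac{y^{3-p}\,dy}{(1+y)^2(\omega+y)^2} \,, \qquad
R\to\frac{B(2-p,p)}{B(4-p,p)}=\frac{6}{(2-p)(3-p)} \,.
\end{equation}
Equation~(\ref{eq:scaling}) holds, but Eq.~(\ref{eq:R}) fails for every $0<p\le1$.
In particular, a finite change of mass per collision allows Bjorken scaling with $R\to3$.

\section{DVCS on nuclei}
\label{sec:nucleus}

In this section, we sum the multiple scattering series for a general local model.
We then examine the nearest-neighbor model and extend it.

\subsection{Nuclear amplitude in the scaling limit}

We use the generalized Glauber formalism~\cite{Bauer} for $A$ independent nucleons.
The density $\rho(b,z)$ is normalized to one, bounded and decreasing at least
exponentially. As usual, the range of the elementary amplitude is neglected in comparison
with the nuclear radius. Let $\vec{\Delta}$ be the transverse momentum transfer and
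$\kappa=x_Bm_N$, so that the coherence length of a state of mass $M$ is
$1/[\kappa(1+M^2/q)]$. In the normalization of Eq.~(\ref{eq:def}), the nuclear amplitude is
\begin{eqnarray}
S_A(q,\omega q)&=&\sum_{k=0}^{A-1}\frac{A!}{(A-k-1)!}\Big(-\frac{1-i\eta}{2}\Big)^k
\int d^2\vec{b}\;e^{i\vec{\Delta}\cdot\vec{b}} \nonumber\\
&&\times\int_{z_0<\dots<z_k}\prod_{i=0}^kdz_i\,\rho(b,z_i)\;
e^{i\kappa(z_0-\omega z_k)}\,T_k(q,\omega q) \,,
\label{eq:series}
\end{eqnarray}
with $\lambda_i=\kappa(z_i-z_{i-1})$. This is the series of Ref.~\cite{GGS08} before any
non-diagonal transitions are dropped.

The sum is finite, and the bound after Eq.~(\ref{eq:pi}) allows us to take the limit under
the integrals. According to Eq.~(\ref{eq:master}), the limit of $T_k$ depends on the
positions only through $\lambda=\kappa(z_k-z_0)$. The intermediate integrations therefore
give $(\int_{z_0}^{z_k}\rho\,dz)^{k-1}/(k-1)!$, and the sum over $k\ge1$ is binomial.
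We obtain, for any $\kappa$ and $\vec{\Delta}$,
\begin{equation}
\lim_{q\to\infty}\frac{S_A(q,\omega q)}{S(q,\omega q)}
=\int\mu(d\sigma)\int\pi_{\omega}(dy)\int d^2\vec{b}\;e^{i\vec{\Delta}\cdot\vec{b}}\,
G_{\omega}(b,\sigma,y) \,,
\label{eq:main}
\end{equation}
where, with $\hat{\sigma}=(1-i\eta)\sigma$,
\begin{eqnarray}
G_{\omega}&=&A\int dz\,\rho(b,z)\,e^{i\kappa(1-\omega)z}
-A(A-1)\frac{\hat{\sigma}}{2}\int_{z_0<z_1}dz_0\,dz_1\,\rho(b,z_0)\rho(b,z_1) \nonumber\\
&&\times\; e^{i\kappa(1+y)z_0-i\kappa(\omega+y)z_1}
\left[1-\frac{\hat{\sigma}}{2}\int_{z_0}^{z_1}dz\,\rho(b,z)\right]^{A-2} .
\label{eq:G}
\end{eqnarray}

Equation~(\ref{eq:main}) is our main result. The function $G_{\omega}$ is the ordinary
Glauber amplitude for one state with $M^2=yQ^2$ and cross section $\sigma$.
An average of this form is the color fluctuation approximation of
Refs.~\cite{GS10,FGS12}. In local models it is exact in the scaling limit, with all
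non-diagonal transitions included. Moreover, mass and cross section are distributed
independently, and the mass distribution is fixed by $p$.
The entire matrix $\Sigma$ enters only through $\mu$, which is common to DIS and DVCS.

At $\kappa=\Delta=0$, the ratio $S_A(q,q)/S(q,q)$ is a linear combination of the moments of
$\mu_q$ up to order $A-1$, with a non-zero coefficient for the last one.
If the ratio has a limit for all $A$, Eq.~(\ref{eq:moments}) follows by induction, so this
assumption cannot be avoided. Conversely, the limits of these inclusive ratios determine
$\mu$, and with it the DVCS amplitude at every coherence length.

For $\kappa=0$, $G_{\omega}$ does not depend on $\omega$ or $y$, and the limiting shadowing
is the same in DVCS and DIS. For finite $\kappa$ the two differ.
With Bjorken scaling, $y=0$ in DVCS, and the integration over $z_1$ gives
\begin{equation}
G_0(b,\sigma,0)=A\int dz\,\rho(b,z)\,e^{i\kappa z}
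\left[1-\frac{\hat{\sigma}}{2}\int_z^{\infty}dz^{\prime}\rho(b,z^{\prime})\right]^{A-1} .
\label{eq:G0}
\end{equation}
The hadronic component of the real photon is thus absorbed along its whole way out of the
nucleus, however short the coherence length of the virtual photon is.

\subsection{Nuclear amplitude in the nearest-neighbor model}

In the small-$x_B$ limit, $\kappa=0$, the model~(\ref{eq:model}) can be solved for all $q$.
The eigenvector of $\Sigma$ with eigenvalue $\sigma=\sigma_{\rho}(1-x)$ has components
$M_nv_n(x)$, where $v_{-1}=0$, $v_0=1$ and
\begin{equation}
(n+\gamma)\,v_{n+1}+(n+\gamma-1)\,v_{n-1}=(2n+1)\,x\,v_n \,.
\label{eq:rec}
\end{equation}
The $v_n$ are associated Pollaczek polynomials~\cite{Pollaczek,Chihara}.
Their weight function is classical, and we rederive it for the parameters needed here.

Put $x=(\zeta+\zeta^{-1})/2$ and $\tau=(1+2\delta)x/(\zeta^{-1}-\zeta)$, with $x$ on the
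segment $(-1,1)$ or slightly above it, and $|\zeta|\le1$. The function
$\phi(t)=(1-t/\zeta)^{\tau-1/2}(1-t\zeta)^{-\tau-1/2}$ obeys
$(1-2xt+t^2)\phi^{\prime}=-(t+2\delta x)\phi$. Integrating the derivative of
$t^{n+\gamma-1}(1-2xt+t^2)\phi$ from $0$ to $\zeta$, one sees that
\begin{equation}
h_n=\int_0^{\zeta}dt\,t^{n+\gamma-1}\phi(t)
=\zeta^{n+\gamma}B\big(n+\gamma,\tau+\tfrac12\big)\,
{}_2F_1\big(\tau+\tfrac12,n+\gamma;n+\gamma+\tau+\tfrac12;\zeta^2\big)
\label{eq:h}
\end{equation}
solves Eq.~(\ref{eq:rec}) for $n\ge1$. Analytic continuation in $n$ defines $h_{-1}$ and
extends this to $n=0$. At large $n$, $h_n\simeq K\zeta^{n+\gamma}n^{-\tau-1/2}$ with
$K=\Gamma(\tau+1/2)(1-\zeta^2)^{-\tau-1/2}$. For $|\zeta|<1$ this solution decays, so the
$00$ element of the resolvent $(x-1+\Sigma/\sigma_{\rho})^{-1}$ is $h_0/[(\gamma-1)h_{-1}]$.

On the segment, $x=\cos\theta$, $\zeta=e^{-i\theta}$ and $\tau=-i\beta$, where
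$\beta=(1/2+\delta)\cot\theta$. By Eq.~(\ref{eq:rec}), the quantity
$(n+\gamma)\,{\rm Im}(h_{n+1}h_n^{\ast})$ is the same for all $n\ge-1$. Its value at large
$n$ is $-|K|^2\sin\theta$. Hence $h_{-1}\ne0$, the resolvent is continuous up to the segment,
and the spectrum is absolutely continuous with the density
\begin{equation}
\Omega(x)=\frac{|K|^2\sin\theta}{\pi|(\gamma-1)h_{-1}|^2}
=\frac{e^{(2\theta-\pi)\beta}\,|\Gamma(-\delta-i\beta)|^2}
{2\pi\Gamma(\gamma)^2\,
\big|{}_2F_1\big(\tfrac12-i\beta,\gamma-1;-\delta-i\beta;e^{-2i\theta}\big)\big|^2} \,.
\label{eq:Omega}
\end{equation}
By the remark after Eq.~(\ref{eq:form}), there is no other spectrum.

The projection of $\chi_q$ on an eigenvector is
$\tilde{\chi}_q(x)=\sigma_{\rho}\sum_ny_n(q)v_n(x)$. This series converges absolutely,
since $y_n=O(n^{-1})$ and $v_n$, a combination of $h_n$ and $h_n^{\ast}$, is $O(n^{-1/2})$.
For $\kappa=0$ we have
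$T_k=\int dx\,\Omega\,\tilde{\chi}_{q^{\prime}}\tilde{\chi}_q\,\sigma^{k-1}$, and
Eq.~(\ref{eq:series}) becomes
\begin{equation}
S_A(q,q^{\prime})=\int d^2\vec{b}\;e^{i\vec{\Delta}\cdot\vec{b}}\int_{-1}^1dx\,\Omega(x)\,
\tilde{\chi}_{q^{\prime}}(x)\tilde{\chi}_q(x)\,\frac{2}{\sigma\hat{\sigma}}
\left\{1-\Big[1-\frac{\hat{\sigma}}{2}\,T(b)\Big]^A\right\} ,
\label{eq:exact}
\end{equation}
where $T(b)=\int dz\,\rho(b,z)$. No truncation of the tower or expansion in $1/q$ is involved.

We can also determine the sign of the error made in Ref.~\cite{GGS08} by replacing the
intermediate matrices $\Sigma$ by $\sigma_{\rho}$. The entries of $\chi_q$ and of
$\sigma_{\rho}-\Sigma$ are non-negative. For $\kappa=\Delta=\eta=0$ and
$\sigma_{\rho}T(b)\le2$, the replacement therefore lowers every entry of the propagator
$[1-\frac12\Sigma\int\rho\,dz]^{A-2}$ or leaves it unchanged.
It underestimates the shadowing at every $Q^2$.

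We turn to large $q$ at arbitrary $\kappa$. Equation~(\ref{eq:chi}) gives, for $n\ge1$ and
uniformly in $q$,
\begin{equation}
y_n=\frac{1+2\delta}{w_n}+O(w_n^{-2}) \,, \qquad y_n-y_{n+1}=O(w_n^{-2}) \,,
\label{eq:yas}
\end{equation}
while $y_0=O(1/q)$. In DIS, $T_1=\sum_n\chi_{q,n}^2e^{-i\lambda M_n^2/q}$. We use
$\sum_nM_n^{-2}w_n^{-2}=\ln q/(2q^2)+O(q^{-2})$. Dropping the phase costs at most
$|\lambda|\sum_n\chi_{q,n}^2M_n^2/q=O(q^{-2})$.

For $k\ge2$, we have
$|T_k|\le\|\Sigma\|^{k-2}\|Xe^{i\lambda_kM^2/q}\chi_q\|\,\|Xe^{-i\lambda_1M^2/q}\chi_q\|$.
Each of the last two factors is $O(1/q)$ by Eq.~(\ref{eq:form}). Indeed, the differences in
that equation are at most $C[M_n^{-4}+\Lambda M_n^{-2}/q]/w_n$, and
$V_n\chi_{q,n}^2\le CM_n^{-4}w_n^{-2}$. Thus,
\begin{equation}
\frac{T_1(q,q)}{S(q,q)}=(1+2\delta)\,\sigma_{\rho}\frac{\ln q}{q}+O\Big(\frac1q\Big) \,,
\qquad
\frac{T_k(q,q)}{S(q,q)}=O\Big(\frac1q\Big) \quad (k\ge2) \,.
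\label{eq:DISrate}
\end{equation}

In DVCS, $q\chi_{q,n}\to V_nM_n$ and $q\chi_{q,n}\le C/M_n$, while $\chi_{0,n}=O(M_n^{-3})$.
The operator between these two vectors is a bounded band matrix whose entries tend to those
of $\Sigma^{k-1}$. By dominated convergence,
$qT_k(q,0)\to\langle\chi_0|\Sigma^{k-1}|Vg\rangle$, which is finite. For $k=1$, this limit is
$(1+2\delta)\sigma_{\rho}[S(0,0)-\chi_{0,0}/2]$ with $\chi_{0,0}=(5+2\delta)\sigma_{\rho}/6$.
Dividing by Eq.~(\ref{eq:closed}), we find
\begin{equation}
\frac{T_1(q,0)}{S(q,0)}\simeq\frac{7+10\delta}{6}\,\frac{\sigma_{\rho}}{\ln q} \,, \qquad
\frac{T_k(q,0)}{S(q,0)}\simeq
\frac{2\,\langle\chi_0|\Sigma^{k-1}|Vg\rangle}{(1+2\delta)\,\sigma_{\rho}\ln q}
\quad {\rm or\ smaller} \,,
\label{eq:DVCSrate}
\end{equation}
where the second alternative applies only if the numerator vanishes.

Inserted in Eq.~(\ref{eq:series}), these results show that the relative shadowing correction
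falls as $\ln Q^2/Q^2$ in DIS and as $1/\ln Q^2$ in DVCS. The distribution $\mu$ of this model
is concentrated at $\sigma=0$. Table~\ref{table:eff} lists the double scattering strength
$\sigma_{\rm eff}=T_1/S$ at $\kappa=0$. The entries follow from Eqs.~(\ref{eq:chi}) and
(\ref{eq:closed}), with ten terms of $T_1=\sum_n\chi_{q^{\prime},n}\chi_{q,n}$ added
explicitly and the remainder replaced by an integral. Near 5 GeV$^2$, the two reactions
already differ by almost a factor of two.

\begin{table}
\caption{The skewing factor and the double scattering strength in the
model~(\ref{eq:model}) with $\delta=0.2$.}
\label{table:eff}
\begin{ruledtabular}
\begin{tabular}{lllll}
$q$ & $Q^2$ [GeV$^2$] & $R$ & $\sigma_{\rm eff}^{\rm DIS}/\sigma_{\rho}$ &
$\sigma_{\rm eff}^{\rm DVCS}/\sigma_{\rho}$ \\
\hline
0 & 0 & 1 & 0.75 & 0.75 \\
2 & 1.2 & 1.93 & 0.47 & 0.61 \\
8 & 4.8 & 2.82 & 0.25 & 0.48 \\
32 & 19 & 3.93 & 0.11 & 0.36 \\
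\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{eq:DISrate}) contradicts the conclusion of Ref.~\cite{FGS98} that
$\langle\sigma^2\rangle\propto1/Q^2$ in this model. It is instead the behavior which that
paper attributes to the diagonal model. The scaling seen there with ten mesons has a simple
explanation. A cutoff at $n=N$ spoils the cancellation in the last row of $\Sigma$ and adds
approximately $\sigma_{\rho}^2M_N^2/[4(M_N^2+q)^2]$ to $T_1$. This term is of order $1/q$ for
$q\sim M_N^2$, but it vanishes when $N\to\infty$ at fixed $q$.

The loss of shadowing is not specific to Eq.~(\ref{eq:model}). Take any bounded non-negative
band matrix on the same tower with Bjorken scaling, and suppose that
$\Sigma_{n,n+i}=\Sigma_i^{\infty}+o(1/M_n)$. Then
$(\Sigma g)_n=M_n\sum_i\Sigma_i^{\infty}+o(1)$. Since
$\|\Sigma\psi_q\|^2\le\|\Sigma\|S(q,q)$ is finite, Eq.~(\ref{eq:triangle}) with $k=1$ forces
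$\sum_i\Sigma_i^{\infty}=0$. Hence $(\Sigma g)_n\to0$, and the same equation gives
$\|\Sigma\psi_q\|^2=o(1/q)$. Therefore, $\mu$ is concentrated at zero, and by
Eq.~(\ref{eq:main}) no such model has leading-twist shadowing.

\subsection{Models with leading-twist shadowing}

Scaling of shadowing can be restored without changing the nucleon amplitudes.
We follow the idea of the aligned jet model~\cite{BK,FS88}, in which a fraction of order
$1/M^2$ of the states of mass $M$ interacts with a hadronic cross section.

Choose any probability distribution $\mu$ on a bounded interval of $\sigma\ge0$.
At each mass $M_n$, add states $\varphi_n(\sigma)$, square integrable with respect to $\mu$,
which do not couple to the photon. Define the enlarged matrix by
\begin{equation}
\langle\psi,\varphi|\tilde{\Sigma}|\psi,\varphi\rangle
=\langle\psi|\Sigma-V|\psi\rangle
+\sum_n\int\mu(d\sigma)\,\big|\sqrt{V_n}\,\psi_n+\sqrt{\sigma}\,\varphi_n(\sigma)\big|^2 \,,
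\label{eq:ext}
\end{equation}
with $\Sigma$ and $V$ from Eq.~(\ref{eq:form}). It is bounded, non-negative and local.
For $\varphi=0$ it reduces to $\Sigma$. The nucleon amplitudes involve only this block, so they
coincide with those of Ref.~\cite{GGS08} for all virtualities and energies.
They also coincide at $t\ne0$ if the same $t$-dependence is assigned to the block.

The enlarged matrix acts as
\begin{equation}
\tilde{\Sigma}(\psi,\varphi)=\Big(\Sigma\psi+\sqrt{V}\int\mu(d\sigma)\sqrt{\sigma}\,\varphi \,,\ \
\sqrt{\sigma V}\,\psi+\sigma\varphi\Big) \,.
\end{equation}
The norms of $\chi_q$ and $V\psi_q$ are both $O(\sqrt{\ln q}/q)$. By induction in $k\ge1$,
the vector $\tilde{\Sigma}^k(\psi_q,0)$ equals $(0,\sigma^{k-1/2}\sqrt{V}\psi_q)$ up to an
error of the same order in norm. Taking the scalar product with $\tilde{\Sigma}(\psi_q,0)$,
we find
\begin{equation}
\langle\psi_q|\tilde{\Sigma}^{k+1}|\psi_q\rangle
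=\langle\psi_q|V|\psi_q\rangle\int\sigma^k\mu(d\sigma)+o(1/q) \,.
\end{equation}
Since $\langle\psi_q|V|\psi_q\rangle\simeq(1/2+\delta)\sigma_{\rho}/q\simeq S(q,q)$,
Eq.~(\ref{eq:moments}) holds with the chosen $\mu$. The nuclear DIS and DVCS amplitudes of
this model are given by Eq.~(\ref{eq:main}) with $p=1$. At finite $q$ and $\kappa=0$, the
double scattering term is exactly
$\langle\chi_{q^{\prime}}|\chi_q\rangle+\mu_1\langle\psi_{q^{\prime}}|V|\psi_q\rangle$,
so the mean $\mu_1$ can be fixed by forward diffraction on the proton.

Thus, every scaling limit allowed by Eq.~(\ref{eq:main}) for $p=1$ is realized, and the
nucleon DIS and DVCS amplitudes do not restrict $\mu$ at all.

Additional states are not needed if one allows the nucleon amplitudes to change.
On the original tower, take the tridiagonal matrix $\Sigma=\sigma_0U^{\dagger}U/2$ with
\begin{equation}
(U\psi)_n=\psi_n-\frac{M_n}{M_{n+1}}\,\psi_{n+1}+\frac{(-1)^n}{M_n}\,\psi_n \,.
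\end{equation}
Then $U\psi_q=u+O(1/q)$ in norm, where $u_n=(-1)^n/w_n$ and $\|u\|^2\simeq1/(2q)$.
Also, $UU^{\dagger}u=4u+O(\sqrt{\ln q}/q)$. It follows that Bjorken scaling holds and that
$\mu$ is concentrated at $2\sigma_0$. The matrix elements approach their limits as $O(1/M_n)$,
so the condition $o(1/M_n)$ of the previous subsection is sharp.

\section{Conclusions and Discussion}
\label{sec:conclusions}

We summed the non-diagonal transitions to all orders for GVMD models that are local in mass.
In this class, the power law of the inclusive cross section fixes the forward DVCS amplitude
on the nucleon at large $Q^2$, Eq.~(\ref{eq:R}). The nuclear amplitudes in the scaling limit
are given at any coherence length by Eq.~(\ref{eq:main}), which contains a single distribution
over cross sections. For these models, this turns the color fluctuation approximation into a
derived result.

For the nearest-neighbor model, Eq.~(\ref{eq:exact}) replaces the approximation of
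Ref.~\cite{GGS08} at small $x_B$ by the exact amplitude. The resemblance of this model to the
leading-twist theory at $Q^2\approx1$ GeV$^2$ does not persist at larger $Q^2$, where its
shadowing vanishes at different rates in DIS and DVCS. The extension~(\ref{eq:ext}) removes
this defect and keeps all the proton amplitudes.

Our results have three limitations. First, Eq.~(\ref{eq:main}) is asymptotic, and for DVCS
with $p=1$ the limit is approached only logarithmically, as Eq.~(\ref{eq:DVCSrate}) illustrates.
Second, we included no QCD evolution and made no new fit to data.
Third, locality is a property of the models and not of QCD. Two-gluon exchange changes the mass
of a quark pair by a finite amount~\cite{CSS}, which for $p=1$ lies outside the
class~(\ref{eq:local}). Equations~(\ref{eq:R}) and (\ref{eq:sharp}) show that transitions
beyond this class are required if Bjorken scaling is to be combined with a finite skewing
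factor, and that a finite change of mass is enough.

\end{document}
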